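\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\tens}{\otimes}
\newcommand{\mat}{\mathcal}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\qed}{\hfill \vrule height6pt width6pt depth0pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{rk}{\par\medskip\refstepcounter{thm}\noindent{\bf Remark \thethm}\ }{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof} : }{\hbox{~}\qed\par\medskip}

\title{The von Neumann algebra generated by\\ finite perturbations of free gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

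\begin{document}

\maketitle

\begin{abstract}
We determine the von Neumann algebra generated by $n\ge 2$ free gaussians after an arbitrary self-adjoint change of finitely many of their matrix entries. It is the direct sum of $L(\mathbb F_n)$ and of finitely many type $I$ factors. These factors and their multiplicities are computed from the composition factors of one explicit tuple of matrices. Ricard's theorem on $t$-gaussians is a one-parameter special case.
\end{abstract}

\section{Introduction}

The $t$-gaussians of Bo\.zejko and Wysocza\'nski \cite{BW} are the central limit objects of conditional freeness \cite{BLS}. They are also position operators on an interacting Fock space \cite{AB}. Ricard \cite{R} identified the von Neumann algebra $\Gamma_{t,n}$ generated by $n$ of them, $2\le n<\infty$. It is the free group factor $L(\mathbb F_n)$ when $\frac n{n+\sqrt n}\le t\le \frac n{n-\sqrt n}$, and it is $L(\mathbb F_n)\oplus \B(\ell_2)$ for the other values of $t>0$. His proofs rest on conditional freeness, and he extends part of the result to some conditionally free products. With infinitely many generators the picture is different; see \cite{W} and, for periodic weights, \cite{CLR}.

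Up to a factor $\sqrt t$, a $t$-gaussian is obtained from a free gaussian $s_i$ by changing two entries of its matrix in the canonical basis of the full Fock space $\F$. In this paper we allow any self-adjoint change of finitely many entries. We assume no independence, no symmetry and no smallness, and the vacuum $\Omega$ need not remain cyclic.

It is convenient to work with a slightly larger class. Let $E$ be a finite dimensional Hilbert space, let $A_1,\dots,A_n$ be self-adjoint operators on $E$, and let $G=(G_{ij})$ be a positive semidefinite operator on $E^n$. Write $G_{ij}=C_i^*C_j$, where the row $C=[C_1,\dots,C_n]$ maps $E^n$ onto a Hilbert space $D$. With $\iota d=\Omega\tens d$, we put
\begin{equation}\label{defX}
X_i=\begin{bmatrix} A_i & C_i^*\iota^*\\ \iota C_i & s_i\tens 1\end{bmatrix}
\qquad\textrm{on } H=E\oplus(\F\tens D),
\end{equation}
and we denote by $\Gamma_{A,G}$ the von Neumann algebra generated by $X_1,\dots,X_n$. The $t$-gaussians, divided by $\sqrt t$, correspond to $E=\C$, $A_i=0$ and $G=t^{-1}{\rm Id}$. If the $K_i$ are self-adjoint finite matrices on $\F$, then $(s_i+K_i)$ has the form (\ref{defX}): take for $E$ the tensors of length at most $m$ and for $D$ those of length $m+1$, with $m$ large.

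The answer is expressed through the following matrices on $V=E\oplus E^n$:
\begin{equation}\label{defB}
B_i\big(x,(x_j)_j\big)=\Big(A_ix+\sum_j (G_{ij}-\delta_{ij})x_j,\ (\delta_{ij}x)_j\Big).
\end{equation}
Put $B=(B_1,\dots,B_n)$ in block triangular form with diagonal blocks that have no nontrivial common invariant subspace. We call these blocks the {\it factors} of $B$. The {\it radius} $\rho(Z)$ of a tuple of matrices is the square root of the spectral radius of $\sum_i Z_i\tens \overline{Z_i}$. Our main result, Theorem \ref{main}, gives for all self-adjoint finite matrices $K_i$
$$\{s_1+K_1,\dots,s_n+K_n\}''=L(\mathbb F_n)\oplus \B(H_1)\oplus\dots\oplus\B(H_k),\qquad k=k_++k_c.$$
Here $k_+$ is the number of similarity classes of factors of $B$ of radius $>1$. The multiplicity of such a summand in $H$ is the multiplicity of the factor in $B$. The integer $k_c$ is the dimension of the center of an explicit matrix algebra attached to the factors of radius exactly $1$. The dimensions of the $H_j$ are also determined. The same holds for every $\Gamma_{A,G}$, except that the summand $L(\mathbb F_n)$ may then be missing.

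When $G$ is invertible, and for interacting Fock spaces deformed on finitely many levels, the formula reduces to
$$L(\mathbb F_n)\oplus\B(\ell_2)^{\oplus k_+}.$$
For $t$-gaussians with $t\ne1$, the tuple $B$ has a single factor and $\rho(B)^2=\sqrt n\,|\frac1t-1|$. This gives Ricard's theorem, endpoints included. Finite matrices cannot be replaced by arbitrary finite rank operators: a rank one perturbation can already produce a summand with diffuse center.

Several ideas come from earlier work. The pencil $1-\sum B_iz_i$ is a linearization of
$$J(z)=1-\sum_i A_iz_i-\sum_{i,j}(G_{ij}-\delta_{ij})z_iz_j.$$
For $n=1$ this is the Jost function of a Jacobi matrix, whose zeros in the disc give the eigenvalues outside $[-2,2]$ (see \cite{DS}). For the link between the factors of a pencil and the irreducible factors of a polynomial, see \cite{HKV}. Jury, Martin and Shamovich \cite{JMS} proved that a rational function in the Fock space is outer if and only if it is nonsingular on the row ball; this is the function theoretic form of the threshold $\rho=1$. As in \cite{R}, irreducibility will come from a one dimensional kernel. We find it with the Perron--Frobenius argument used for finitely correlated states \cite{EH,FNW}. Modules over Leavitt algebras are related to tuples of matrices in \cite{ArB}. At radius $1$ we meet the finitely correlated representations of the Cuntz algebra \cite{BJKW,DKS}. Related representations of free groups appear in \cite{PS,KS}.

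Section 2 collects facts on tuples of matrices and introduces the Jost operator. In Section 3 we treat in turn the free summand, the factors of radius $>1$ and those of radius $1$. Section 4 contains examples.

\section{Basics}

Throughout, $2\le n<\infty$, and a tuple is an $n$-tuple of bounded operators. An intertwiner from $Y$ to $Y'$ is a bounded map $R$ with $RY_i=Y'_iR$ for all $i$. For a word $w=w_1\dots w_k$ we write $|w|=k$, $\bar w=w_k\dots w_1$ and $Y_w=Y_{w_1}\cdots Y_{w_k}$.

The space $\F$ has the orthonormal basis $(e_w)$, with $\Omega=e_\emptyset$. We put $l_ie_w=e_{iw}$, $r_ie_w=e_{wi}$, $s_i=l_i+l_i^*$ and $y_i=r_i+r_i^*$. The $s_i$ have no eigenvalue and generate the factor $M=L(\mathbb F_n)$ in standard form, and the $y_i$ generate $M'$ \cite{VDN}. If $P_\Omega$ is the projection onto $\C\Omega$, then
\begin{equation}\label{comm}
[r_j^*,s_i]=[y_j,l_i]=\delta_{ij}P_\Omega .
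\end{equation}
A vector of $\F\tens E$ is written as a family $\xi=(\xi_w)$ of vectors of $E$, and $\iota x=\Omega\tens x$. An operator on one side of a tensor product keeps its name on the product.

A tuple $Z$ on a finite dimensional space $W\ne0$ is {\it simple} if it has no nontrivial invariant subspace. Its radius satisfies
$$\rho(Z)=\lim_k\Big(\sum_{|w|=k}\|Z_w\|_2^2\Big)^{1/2k}.$$
So it is invariant under similarity, adjoint and transpose, and $\rho(Z)<1$ if and only if $\sum_w\|Z_w\|_2^2<\infty$. Given a tuple $Y$ on a Hilbert space $\mat H$, we define two operators on $\Hom(W,\mat H)$, equipped with the Hilbert--Schmidt norm:
$$(Y\cdot Z)u=\sum_i Y_iuZ_i,\qquad L_Z(Y)u=u+\sum_i uZ_i^2-\sum_i Y_iuZ_i .$$
If $Y_i=a_i^++a_i^-$ with $a_i^-a_j^+=\delta_{ij}$, then
\begin{equation}\label{fact}
L_Z(Y)=(1-a^-\cdot Z)(1-a^+\cdot Z).
\end{equation}
When $\mat H$ is finite dimensional, we set
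$$\nu(Y,Z)=\dim\ker(1-Y\cdot Z).$$
In that case the spectral radius of $Y\cdot Z$ is at most $\rho(Y)\rho(Z)$, by the Cauchy--Schwarz inequality. In particular the radius of a tuple is the largest radius of its factors.

The next lemma is standard \cite{EH,FNW}.

\begin{lemma}\label{PF}
Let $Z$ be a tuple of matrices of radius $\rho$.
\begin{enumerate}
\item[(i)] If $Z$ is simple, there is a scalar product for which $\sum Z_iZ_i^*=\rho^2$, and one for which $\sum Z_i^*Z_i=\rho^2$.
\item[(ii)] Let $Z$ be simple with $\sum Z_iZ_i^*=\rho^2>0$, and put $\check Z_i=\rho^{-2}Z_i^*$. If $Y$ is simple and $\rho(Y)\le\rho$, then $\nu(Y,\check Z)$ is $1$ if $Y$ is similar to $Z$, and $0$ otherwise.
\item[(iii)] If $\sum Z_i^*Z_i\le1$, then either $\rho<1$, or $\ker(1-\sum Z_i^*Z_i)$ contains a nonzero invariant subspace.
\end{enumerate}
\end{lemma}

\begin{pf}
A positive map on a matrix algebra has a positive eigenvector for its spectral radius \cite{EH}. So there is a nonzero $h\ge0$ with $\sum Z_ihZ_i^*=\rho^2h$, and the range of $h$ is invariant.

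In (i), $h$ is invertible and we conjugate by $h^{1/2}$. The second scalar product is obtained from $Z^*$. In (iii), $\rho\le1$, and if $\rho=1$ then $\Tr h(1-\sum Z_i^*Z_i)=0$, so the range of $h$ works.

For (ii), we may assume that $\rho=1$ and $\sum Y_i^*Y_i\le1$. If $x=\sum Y_ixZ_i^*$, then
$$\sum_i\|Y_ix-xZ_i\|_2^2\le 2\|x\|_2^2-2\,{\rm Re}\sum_i\Tr(x^*Y_ixZ_i^*)=0.$$
Conversely, an intertwiner from $Z$ to $Y$ satisfies $x=\sum Y_ixZ_i^*$. Schur's lemma concludes.
\end{pf}

Part (ii) of the following lemma combines linearization with the matrix equation for the resolvent of free gaussians, as in \cite{L,HT}.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item[(i)] The operators $l\cdot Z$ and $l^*\cdot Z$ have spectral radius at most $\rho(Z)$. If $\rho(Z)<1$, then $L_Z(s)$ is invertible.
\item[(ii)] Let $f$ be a noncommutative polynomial with $f(s)$ invertible. There is $Z$ with $\rho(Z)<1$ such that $\ker f(Y)$ is isomorphic to $\ker L_Z(Y)$ for every tuple $Y$.
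\item[(iii)] Let $Z$ be simple of radius $1$, let $D$ be any Hilbert space and let $u:W\to\F\tens D$. If $L_Z(s)u$ takes its values in $\Omega\tens D$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) The $l_w$ with $|w|=k$ have orthogonal ranges, so $\|(l\cdot Z)^k\|^2\le\sum_{|w|=k}\|Z_w\|^2$. Moreover $l^*\cdot Z=(l\cdot Z^*)^*$. Now use (\ref{fact}).

(ii) After multiplication on both sides by invertible polynomial matrices, some $f\oplus1_q$ becomes an affine matrix $Q(z)=m_0-\sum m_iz_i$ \cite[Section 5.8]{C}. Put $\eta=Q(s)^{-1}\iota$, $g=\iota^*\eta$ and $Z_i=m_ig$. By (\ref{comm}) we have $Q(s)r_i^*\eta=\iota m_ig$. Hence $r_i^*\eta=\eta Z_i$, that is, $\eta_w=gZ_w$. The vacuum component of $Q(s)\eta=\iota$ reads
$$\Big(m_0-\sum_i m_igm_i\Big)g=1.$$
So $g$ is invertible and $\sum_w\|Z_w\|_2^2<\infty$. Finally $Q(z)g=1+\sum Z_i^2-\sum Z_iz_i$, so the transpose of $Z$ has the required property.

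(iii) Write $L_Z(s)u=\iota g$. If the scalar product on $W$ is such that $\sum Z_i^*Z_i=1$, then $l\cdot Z^*$ is an isometry which raises the length by one. The powers of its adjoint $l^*\cdot Z$ tend strongly to $0$, so $1-l^*\cdot Z$ is injective. It fixes $\iota g$, hence $(1-l\cdot Z)u=\iota g$ by (\ref{fact}). Thus the component of length $k$ of $u$ is $(l\cdot Z)^k\iota g$. For the other scalar product of Lemma \ref{PF}, $l\cdot Z$ is an isometry. All these components then have the same norm, so they vanish.
\end{pf}

From now on $X$ is given by (\ref{defX}). On $\F\tens E$ we define
$$\kappa_i\xi=A_i\xi_\emptyset+\sum_j(G_{ij}-\delta_{ij})\xi_j,\qquad \hat X_i=s_i+\iota\kappa_i,$$
and the {\it Jost operator} $T=J(r_1^*,\dots,r_n^*)$, that is,
$$(T\xi)_w=\xi_w-\sum_iA_i\xi_{wi}-\sum_{i,j}(G_{ij}-\delta_{ij})\xi_{wij}.$$
Let $\pi:\F\tens E\to H$ be the bounded surjection given by
$$\pi(\Omega\tens x)=x,\qquad \pi(e_{wj}\tens x)=e_w\tens C_jx.$$
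We identify $\F\tens\ker C$ with $\ker\pi$ by $e_w\tens(x_j)_j\mapsto\sum_je_{wj}\tens x_j$.

\begin{lemma}\label{jost}
We have $\pi\hat X_i=X_i\pi$, $T\hat X_i=s_iT$ and $T\iota=\iota$. The range of $T$ is dense and $E$ is cyclic for $X$. On $\ker\pi$, the tuple $\hat X$ acts as $s$, and $T$ acts as
$$\Lambda=[\,y_1-A_1,\dots,y_n-A_n\,]\big|_{\F\tens\ker C}.$$
\end{lemma}

\begin{pf}
We have
$$\hat X_i(\Omega\tens x)=e_i\tens x+\Omega\tens A_ix,\qquad \hat X_i(e_j\tens x)=e_{ij}\tens x+\Omega\tens G_{ij}x,$$
and $\hat X_i=s_i$ on longer tensors. This gives the first identity. Clearly $T\iota=\iota$ and $Tl_i^*=l_i^*T$, while $Tl_i=l_iT-\iota\kappa_i$. This gives the second one. By induction on the length, $\iota E$ is cyclic for $\hat X$ and for $s$, whence the density and the cyclicity. The last assertions follow from $\sum_jG_{ij}x_j=0$ for $(x_j)\in\ker C$.
\end{pf}

\section{The von Neumann algebra $\Gamma_{A,G}$}

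\subsection{The free summand}

Let $H_s$ be the intersection of the kernels of all intertwiners from $X$ to $s$, and let $H_f=H\ominus H_s$. Both subspaces are invariant under $X$ and under its commutant, so their projections are central in $\Gamma_{A,G}$.

Let $P\in M'\tens\B(E)$ be the projection onto $\ker\Lambda^*$. As $PT$ vanishes on $\ker \pi$, we have $PT=R_0\pi$ for an intertwiner $R_0:H\to\F\tens E$. Its range is dense in $\ker\Lambda^*$.

\begin{lemma}\label{extend}
Let $u:E\to\F$ be a linear map such that
\begin{equation}\label{rel}
\sum_j(s_ju-uA_j)x_j=0\qquad\textrm{for all }(x_j)\in\ker C.
\end{equation}
There are projections $p_k\uparrow1$ in $M'$ and intertwiners $m_k:\F\tens E\to\F$ such that $p_ku=m_kR_0|_E$.
\end{lemma}

\begin{pf}
Since $\F=L^2(M')$, we can write $u=m\iota$, where $m$ is a row of square integrable operators affiliated with $M'$. Put $p_k=1_{[0,k]}(mm^*)$ and $m_k=p_km$. By (\ref{rel}) we have $m_k\Lambda\iota=0$, so $m_k\Lambda=0$ and $m_k=m_kP$. Hence $m_kR_0|_E=m_kPT\iota=p_ku$.
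\end{pf}

\begin{prop}\label{free}
We have $H_s=\ker R_0$, and the restriction of $X$ to $H_f$ is unitarily equivalent to the restriction of $s$ to $\ker\Lambda^*$. Its dimension over $M$ is at least $\dim D-(n-1)\dim E$.
\end{prop}

\begin{pf}
If $R$ is an intertwiner from $X$ to $s$, then $R|_E$ satisfies (\ref{rel}). As $E$ is cyclic, we get $p_kR=m_kR_0$. So $R$ vanishes on $\ker R_0$, and $H_s=\ker R_0$. The polar decomposition of $R_0$ gives the equivalence. Finally $\dim_M\ker\Lambda^*\ge\dim E-\dim\ker C$, and $\dim\ker C=n\dim E-\dim D$.
\end{pf}

For a perturbation of $s$ by finite matrices, $\dim D=n^{m+1}$ and $(n-1)\dim E=n^{m+1}-1$. The lower bound is then $1$, so $H_f\neq0$.

\subsection{Case $\rho>1$}

Fix $\theta>1$ smaller than the radius of every factor of $B$ of radius $>1$. Let $\F_\theta\subset\F$ be the Hilbert space with norm $\|\xi\|_\theta^2=\sum\theta^{2|w|}|\xi_w|^2$. Under its natural identification with $\F$, the restrictions of $l_i$, $l_i^*$, $r_i^*$ become $\theta l_i$, $\theta^{-1}l_i^*$, $\theta^{-1}r_i^*$.

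For a subquotient $B'$ of $B$, acting on a space $V'$, we set
$$\mat K(B')=\Big\{\Xi\in\F_\theta\tens V'\ ;\ \Xi_w=\sum_iB'_i\,\Xi_{wi}\ \textrm{ for all }w\Big\}.$$
This closed subspace is stable under
$$a_i^-\Xi=l_i^*\Xi,\qquad a_i^+\Xi=l_i\Xi+\Omega\tens B'_i\,\Xi_\emptyset,$$
and on it we have $a_i^-a_j^+=\delta_{ij}$ and $\sum a_i^+a_i^-=1$. We equip $\mat K(B')$ with the tuple $X^{B'}_i=a_i^++a_i^-$, which need not be self-adjoint.

\begin{lemma}\label{exact}
If $\rho(B')\le1$, then $\mat K(B')=0$. A short exact sequence of subquotients of $B$ induces a short exact sequence of the spaces $\mat K$, whose maps are intertwiners.
\end{lemma}

\begin{pf}
The space $\mat K(B')$ is the kernel of $T'=1-\sum r_i^*\tens B'_i$ on $\F_\theta\tens V'$. Suppose first that $B'$ is simple of radius $\rho$, with $\sum B_i'B_i'^*=\rho^2$. Then $T'=1-\frac\rho\theta U^*$ for an isometry $U$. If $\rho\le1$, it is invertible. Otherwise $\rho>\theta$, so $T'^*$ is bounded below and $T'$ is onto. By triangularity, $T'$ is onto for every subquotient, and invertible when $\rho(B')\le 1$. Exactness follows from the snake lemma.
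\end{pf}

\begin{lemma}\label{cyclic}
Let $B'$ be a factor of radius $\rho>1$, with $\sum B_i'B_i'^*=\rho^2$, and put $Z=\check B'$. There is a nonzero $u\in\ker L_Z(X^{B'})$ whose range is cyclic for $X^{B'}$.
\end{lemma}

\begin{pf}
Put $(uv)_w=Z_{\bar w}v$ for $v\in V'$. We have $\sum B_i'Z_i=1$ and
\begin{equation}\label{decay}
\sum_{|w|=k}\|(uv)_w\|^2=\rho^{-2k}\|v\|^2,
\end{equation}
so $uv\in\mat K(B')$. Since $a_i^-u=uZ_i$, we get $u=\sum a_i^+uZ_i$, and $L_Z(X^{B'})u=0$ by (\ref{fact}).

Writing $a_i^+=X_i^{B'}-a_i^-$, we see by induction that the invariant subspace generated by $uV'$ contains every $a_w^+uV'$. Given $\Xi\in\mat K(B')$, let
$$\Xi^{(k)}=\sum_{|w|=k}a_w^+u\,\Xi_w .$$
This vector agrees with $\Xi$ on words of length $k$, hence on shorter words by the equation defining $\mat K(B')$. By (\ref{decay}), its part of length $>k$ has squared norm
$$\sum_{j\ge1}(\theta/\rho)^{2j}\ \theta^{2k}\sum_{|w|=k}\|\Xi_w\|^2,$$
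which tends to $0$. So $\Xi^{(k)}\to\Xi$.
\end{pf}

\begin{lemma}\label{count}
The space $V'_+=\{\Xi_\emptyset\,;\,\Xi\in\mat K(B')\}$ is the smallest invariant subspace of $V'$ whose quotient has no factor of radius $>1$. If $\theta\rho(Z)<1$, the kernel and the cokernel of $L_Z(X^{B'})$ both have dimension $\nu(B',Z)$.
\end{lemma}

\begin{pf}
Applying the $a_i^+$, we see that $V'_+$ is invariant. Applying the $a_i^-$, we see that it contains all the coefficients $\Xi_w$. By Lemma \ref{exact}, an invariant subspace therefore contains $V'_+$ exactly when the space $\mat K$ of the quotient is zero. By Lemmas \ref{exact} and \ref{cyclic}, this means that the quotient has no factor of radius $>1$.

Let $\mat K^0=\{\Xi\in\mat K(B')\,;\,\Xi_\emptyset=0\}$; there $a_i^+=l_i$. By Lemma \ref{pencil}(i) and Neumann series, $1-a^-\cdot Z$ is invertible on $\Hom(W,\mat K(B'))$ and $1-a^+\cdot Z$ is invertible on $\Hom(W,\mat K^0)$. On $\mat K(B')/\mat K^0=V'_+$, the operator $a_i^+$ acts as $B'_i$. So by (\ref{fact}) both dimensions equal $\nu(B'|_{V'_+},Z)$. This is $\nu(B',Z)$, because $1-B'\cdot Z$ is invertible on $\Hom(W,V'/V'_+)$.
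\end{pf}

By (\ref{defB}), the elements of $\mat K(B)$ are the families $\Xi_w=(\xi_w,(\xi_{wj})_j)$ with $\xi\in\F_\theta\tens E$ and $T\xi=0$. We identify $\Xi$ with $\xi$. Then $X^B$ is the restriction of $\hat X$, and $\pi$ is an intertwiner from $X^B$ to $X$. We put
$$H_+=\overline{\pi\mat K(B)}\subset\ker R_0=H_s .$$

\begin{lemma}\label{lift}
If $\theta\rho(Z)<1$, then $\pi$ induces a bijection from $\ker L_Z(X^B)$ onto $\ker L_Z(X)$.
\end{lemma}

\begin{pf}
On $\ker\pi$ we have $\hat X=s$, so $L_Z(\hat X)$ is invertible there. Hence $\pi$ induces a bijection from $\ker L_Z(\hat X)$ onto $\ker L_Z(X)$. Let $u\in\ker L_Z(\hat X)$. Then $L_Z(s)Tu=0$, so $Tu=0$. By (\ref{fact}) we also have $u=\sum(l_i+\iota\kappa_i)uZ_i$, and so $l_i^*u=uZ_i$. Thus $(uv)_w=(uZ_{\bar w}v)_\emptyset$, and $u$ takes its values in $\F_\theta\tens E$.
\end{pf}

\begin{lemma}\label{irred}
Let $B'$ be a factor of radius $>1$, let $\varphi$ be an intertwiner from $X^{B'}$ to $X$, and let $H'$ be the closure of its range. If $\theta\rho(Z)<1$, then
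$$\dim\ker L_Z(X|_{H'})\le\nu(B',Z).$$
If $\varphi\ne0$, then $H'$ is irreducible and $\ker L_{\check B'}(X|_{H'})$ has dimension $1$.
\end{lemma}

\begin{pf}
For $0\le\lambda\le1$, the operator $L_{\lambda Z}(X)$ is a finite rank perturbation of the invertible operator $1\oplus L_{\lambda Z}(s)$. As $H'$ reduces $X$, the operators $L_{\lambda Z}(X|_{H'})$ are Fredholm, and they have index $0$ by homotopy. The range of $L_Z(X|_{H'})$ is closed and contains the image under $\varphi$ of the range of $L_Z(X^{B'})$. By Lemma \ref{count}, its codimension is at most $\nu(B',Z)$. This proves the inequality.

Take $Z=\check B'$. Then $\rho(Z)=1/\rho(B')<1/\theta$, and $\nu(B',Z)=1$ by Lemma \ref{PF}. If $\varphi\ne0$ and $u$ is given by Lemma \ref{cyclic}, then $\varphi u$ is nonzero, so it spans $\ker L_Z(X|_{H'})$. An operator commuting with $X|_{H'}$ multiplies $\varphi u$ by a scalar. As the range of $\varphi u$ is cyclic, the operator is equal to that scalar.
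\end{pf}

\begin{thm}\label{super}
The space $H_+$ does not depend on $\theta$. It is an orthogonal sum of irreducible subspaces, one for each factor of $B$ of radius $>1$, counted with multiplicity. Two of them are unitarily equivalent if and only if the corresponding factors are similar.
\end{thm}

\begin{pf}
Let $0=V_0\subset\dots\subset V_m=V$ be a composition series, with factors $B^1,\dots,B^m$. Then $H_+$ is the orthogonal sum of the reducing subspaces
$$H^j=\overline{\pi\mat K(B|_{V_j})}\ominus\overline{\pi\mat K(B|_{V_{j-1}})}.$$
By Lemma \ref{exact} and the open mapping theorem, $\pi$ induces intertwiners $\varphi_j:\mat K(B^j)\to H^j$ with dense range. In particular $H^j=0$ if $\rho(B^j)\le1$.

\smallskip
{\it\noindent First step :} if $\rho(B^j)>1$, then $H^j$ is nonzero and irreducible.

Let $N$ be a Jordan block with eigenvalue $1$ and size $(\dim V)^2$, and put $Z_i=\check B^j_i\tens N$. Then $\rho(Z)=1/\rho(B^j)$. For any subquotient $B'$ of $B$, the number $\nu(B',Z)$ is the dimension of the space of maps intertwining $N^{-1}$ with $B'\cdot\check B^j$. As $N$ is large enough, this is the algebraic multiplicity of the eigenvalue $1$ of $B'\cdot\check B^j$. It is therefore additive along the composition series. Lemmas \ref{count} and \ref{lift} give
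$$\sum_i\dim\ker L_Z(X|_{H^i})=\nu(B,Z)=\sum_i\nu(B^i,Z).$$
By Lemma \ref{irred}, each term on the left is at most the corresponding term on the right, so they are equal. Since $\nu(B^j,Z)\ge1$, we get $H^j\ne0$. It is irreducible by Lemma \ref{irred}.

\smallskip
{\it\noindent Second step :} the equivalences.

Let $i\ne j$ with $1<\rho(B^i)\le\rho(B^j)$. Suppose that $B^i$ and $B^j$ are not similar. By Lemmas \ref{PF} and \ref{irred}, $L_{\check B^j}(X)$ has a kernel on $H^j$ and none on $H^i$, so these spaces are inequivalent.

If the factors are similar, identify $\mat K(B^i)$ with $\mat K(B^j)$. The closure of the range of $\varphi_i+\varphi_j$ is irreducible by Lemma \ref{irred}. Its projections to $H^i$ and to $H^j$ are nonzero intertwiners, so $H^i$ and $H^j$ are equivalent.

\smallskip
Finally, $H_+$ can only increase when $\theta$ decreases, while its number of irreducible summands stays the same. So it is constant.
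\end{pf}

\begin{cor}\label{tempered}
Let $H'\subset H$ be a reducing subspace. The map $s_i\mapsto X_i|_{H'}$ extends to a representation of $C^*(s)$ if and only if $H'\perp H_+$.
\end{cor}

\begin{pf}
If it extends, then $L_Z(X|_{H'})$ is invertible whenever $\rho(Z)<1$. By Lemma \ref{irred}, $H'$ contains no copy of a nonzero $H^j$, so $H'\perp H_+$.

If it does not extend, there is a polynomial $p$ with $\lambda=\|p(X|_{H'})\|^2>\|p(s)\|^2$. The essential norm of $p(X)$ is at most $\|p(s)\|$. So $f=\lambda-p^*p$ is invertible at $s$ and has a kernel at $X|_{H'}$. By Lemma \ref{pencil}(ii), there are $Z$ with $\rho(Z)<1$ and a nonzero $u\in\ker L_Z(X|_{H'})$. Lemma \ref{lift}, with $\theta$ close to $1$, shows that $u$ takes its values in $H_+$. So $H'\cap H_+\neq 0$.
\end{pf}

In particular, the projection onto $H_+$ is central in $\Gamma_{A,G}$.

\subsection{Case $\rho=1$}

It remains to describe $H_c=H_s\ominus H_+$. We first show that finitely many linear relations separate $H_s$ from $\F$. The argument is in the spirit of the rationality criterion of \cite{Mi}.

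\begin{lemma}\label{finite}
There is a finite dimensional subspace $U\subset H_s$, cyclic for $X|_{H_s}$, with the following property. If $v:U+\sum X_iU\to\F$ is linear and $vX_i\xi=s_iv\xi$ for all $\xi\in U$ and all $i$, then $v=0$.
\end{lemma}

\begin{pf}
In $\F\tens E$, consider
$$\mat Q=\{\eta\in\ker\Lambda^*\,;\,\eta_\emptyset=0\}\ \oplus\ \overline{\{\Lambda\zeta\,;\,\zeta\in\F\tens\ker C,\ \zeta_\emptyset=0\}}.$$
This closed subspace has finite codimension, and $\iota^*P\mat Q=0$. By (\ref{comm}) it is invariant under the $l_i$. Let $\mat L$ be the closure of the set of vectors $\pi\xi$, where $T\xi\in\mat Q$ and $\xi_w=0$ for $|w|\le1$. For such $\xi$ we have $Tl_i\xi=l_iT\xi$ and $\pi l_i\xi=l_i\pi\xi$. So $\mat L$ is a subspace of $\F\tens D$ of finite codimension, invariant under the $l_i$ and orthogonal to $\Omega\tens D$. Moreover $\iota^*R_0\mat L=0$.

The finite dimensional space $E'=H\ominus\mat L$ thus contains $E$. It also contains $R_0^*\iota E$, which lies in $H_f$ and is cyclic for it.

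By the Wold decomposition \cite{P1}, $\mat L=\bigoplus_wl_wD'$ with $D'=\mat L\ominus\bigoplus_i l_i\mat L$. We identify $\mat L$ with $\F\tens D'$. On $\mat L$ we have $X_i=l_i+l_i^*$, and $l_i^*D'\subset E'$. So $X$ has the form (\ref{defX}) on $E'\oplus(\F\tens D')$, with $C_i'^*=l_i^*|_{D'}$. The row $C'$ is onto, because $\sum C'_iC_i'^*=1$.

Let $P_s$ be the projection onto $H_s$, and put $U=P_sE'$. If $v$ is as in the statement, then $u=vP_s|_{E'}$ satisfies (\ref{rel}) for this new presentation of $X$. By Lemma \ref{extend}, each $p_ku$ extends to an intertwiner from $X$ to $s$. This intertwiner vanishes on $H_s$ by definition. It vanishes on $E'\cap H_f$, hence on $H_f$. So $u=0$ and $v=0$.
\end{pf}

A {\it Cuntz family} is a tuple $S$ with $S_i^*S_j=\delta_{ij}$ and $\sum S_iS_i^*=1$. The map $\Theta$ below is Popescu's Poisson kernel \cite{P2}.

\begin{lemma}\label{local}
Let $S$ be a Cuntz family such that the $S_i^*$ have no nonzero finite dimensional invariant subspace. Then every intertwiner $R$ from $X|_{H_s}$ to $S+S^*$ is zero.
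\end{lemma}

\begin{pf}
Put $U'=RU$, $W_0=U'+\sum S_iU'$ and $W=W_0+\sum S_i^*U'$. Let $q$ be the projection of $W$ onto $W_0$. The operators $Z_i=S_i^*q$ act on $W$ and satisfy $\sum Z_i^*Z_i=q$. A subspace of $W_0$ which is invariant under $Z$ is invariant under $S^*$. So $\rho(Z)<1$ by Lemma \ref{PF}(iii).

Define $\Theta:W\to\F\tens W$ by $(\Theta\xi)_w=(1-q)Z_{\bar w}\xi$. It is an isometry, since
$$\sum_{|w|<k}\|(\Theta\xi)_w\|^2=\|\xi\|^2-\sum_{|w|=k}\|Z_w\xi\|^2.$$
For $\xi\in W_0$, the vector $\Theta\xi$ has no vacuum component and $l_j^*\Theta\xi=\Theta S_j^*\xi$. Applying this to $S_i\xi$ with $\xi\in U'$, we get $\Theta S_i\xi=l_i\Theta\xi$. Hence $\Theta(S_i+S_i^*)=s_i\Theta$ on $U'$. Lemma \ref{finite} applies to each coordinate of $\Theta R$. It gives $RU=0$, and so $R=0$.
\end{pf}

Let $V_+\subset V$ be as in Lemma \ref{count}, and let $E_+\subset E$ be its projection on the first coordinate. Let $E_c$ be the span of the ranges of the linear maps $u:W\to E\ominus E_+$ such that
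\begin{equation}\label{crit}
u+\sum_iuZ_i^2=\sum_iA_iuZ_i,\qquad\sum_iC_iuZ_i=0,
\end{equation}
where $(W,Z)$ runs through the factors of $B$ of radius $1$. Let $\mat A_c\subset\B(E_c)$ be the unital $*$-algebra generated by the compressions to $E_c$ of the operators $A_i$ and $A_iA_j+G_{ij}$. These are the compressions of $X_i$ and $X_iX_j$.

\begin{thm}\label{critical}
The space $H_c$ is the reducing subspace generated by $E_c$. Restriction to $E_c$ is a $*$-isomorphism from the commutant of $X|_{H_c}$ onto the commutant of $\mat A_c$.
\end{thm}

\begin{pf}
For a tuple $Y$, let $\mat E(Y)$ be the closed span of the ranges of all $u\in\ker L_Z(Y)$, where $Z$ runs through all simple tuples of radius $1$. An intertwiner from $Y$ to $Y'$ maps $\mat E(Y)$ into $\mat E(Y')$. By Lemma \ref{pencil}(iii), we have $\mat E(s)=0$. By the same lemma, $\mat E(Y)\subset E$ whenever $Y$ has the form (\ref{defX}), even with $E$ and $D$ infinite dimensional.

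\smallskip
{\it\noindent First step :} $\mat E(X|_{H_c})=E_c$.

We have just seen that $\mat E(X)\subset E\cap H_s$. A vector of $E$ is orthogonal to $H_+$ if and only if it is orthogonal to $E_+$. So, for $Z$ simple of radius $1$, the kernel of $L_Z(X|_{H_c})$ consists of the solutions $u:W\to E\ominus E_+$ of (\ref{crit}). We must show that $Z$ is similar to a factor of $B$ if there is a solution $u\ne0$.

For the natural scalar product of $V$,
$$B_i^*\big(x,(x_j)_j\big)=\big(A_ix+x_i,\ ((G_{ji}-\delta_{ji})x)_j\big).$$
By (\ref{crit}), the map $\tilde u=(u,(-uZ_j)_j)$ satisfies $\tilde u=\sum B_i^*\tilde uZ_i$. All the coefficients of the elements of $\mat K(B)$ lie in $V_+$, so $V_+\subset E_+\oplus E_+^n$. Hence $\tilde u$ takes its values in $V_+^\perp$. This space is invariant under $B^*$, and its factors are the adjoints of those of $V/V_+$. So $\nu(B'^*,Z)\ne0$ for some factor $B'$ of $B$ of radius at most $1$. Normalize $Z$ so that $\sum Z_i^*Z_i=1$. Lemma \ref{PF}(ii), applied to $Z^*$, shows that $B'^*$ is similar to $Z^*$. Thus $B'$ is similar to $Z$.

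\smallskip
{\it\noindent Second step :} a model for $H_c$.

The algebra $C^*(s)$ contains no nonzero compact operator, so it embeds in the Cuntz algebra $C^*(l)/\K(\F)$. By Corollary \ref{tempered}, $X|_{H_c}$ defines a representation of $C^*(s)$. A representation of a $C^*$-subalgebra is always contained in the restriction of a representation of the whole algebra \cite[2.10.2]{D}. Hence there is a Cuntz family $S$ on a space $\mat H\supset H_c$ such that $Y=S+S^*$ extends $X|_{H_c}$.

Let $\mat E$ be the closed span of the minimal nonzero finite dimensional subspaces invariant under $S^*$. The closed span of the spaces $S_w\mat E$ reduces $S$, and Lemma \ref{local} applies to its orthogonal complement. So it contains $H_c$, and we may assume that it is equal to $\mat H$.

The spaces $\bigoplus_{|w|=k}S_w\mat E$ increase with $k$. Therefore
$$\mat H=\mat E\oplus\bigoplus_wS_w\mat D,\qquad\textrm{where }\mat D=\Big(\bigoplus_iS_i\mat E\Big)\ominus\mat E.$$
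In this decomposition $Y$ has the form (\ref{defX}), so $\mat E(Y)\subset\mat E$. Conversely, let $W$ be one of the minimal subspaces, let $u$ be its inclusion, and put $Z_i=S_i^*|_W$. Then $Z$ is simple, $\sum Z_i^*Z_i=1$ and $u=\sum S_iuZ_i$. By (\ref{fact}), $L_Z(Y)u=0$. Hence $\mat E(Y)=\mat E$.

\smallskip
{\it\noindent Third step :} the commutant.

The cyclic subspace $\mat E$ is thus invariant under the commutant of $Y$. So restriction to $\mat E$ embeds this commutant into the commutant of the compressions of the $Y_i$ and $Y_iY_j$ to $\mat E$.

This embedding is onto. Indeed, let $A'_i$ and $C'_i$ be the coefficients of $Y$ in (\ref{defX}). A unitary $v$ of $\mat E$ commuting with these compressions commutes with the $A_i'$ and the $C_i'^*C'_j$. Then $C'_ix\mapsto C'_ivx$ defines a unitary $v'$ of $\mat D$, and $v\oplus(1\tens v')$ commutes with $Y$.

This isomorphism sends the projection onto $H_c$ to the projection onto $\mat E(X|_{H_c})=E_c$. Cutting down by these projections gives both assertions.
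\end{pf}

\subsection{Conclusion}

\begin{lemma}\label{findim}
Every finite dimensional subspace $H'$ invariant under $X$ is contained in $\bigcap_i\ker C_i\subset E$.
\end{lemma}

\begin{pf}
Let $u:H'\to\F\tens D$ be the orthogonal projection. Then $s_iu-uX_i$ takes its values in $\Omega\tens D$. The closed span $\F_i$ of the $e_{i^k}$, $k\ge0$, reduces $s_i$. The component of $u$ orthogonal to $\F_i\tens D$ intertwines $X_i|_{H'}$ with $s_i$. It vanishes because $s_i$ has no eigenvalue.

As $\F_1\cap\F_2=\C\Omega$, the map $u$ takes its values in $\Omega\tens D$. Then so does $s_1u$, which forces $u=0$. Hence $H'\subset E$, and invariance gives $C_iH'=0$.
\end{pf}

\begin{thm}\label{main}
Let $2\le n<\infty$ and let $X$ be given by (\ref{defX}). Let $k_+$ be the number of similarity classes of factors of $B$ of radius $>1$. Let $k_c$ be the dimension of the center of $\mat A_c$, with $k_c=0$ if $E_c=0$. Then
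$$\Gamma_{A,G}=N\oplus\bigoplus_{j=1}^{k_++k_c}\B(H_j),$$
with the following properties.
\begin{enumerate}
\item[(i)] $N=L(\mathbb F_n)$ if $\ker\Lambda^*\ne0$, and $N=0$ otherwise. The first case occurs when $\dim D>(n-1)\dim E$. In particular it occurs for every perturbation of $s$ by self-adjoint finite matrices.
\item[(ii)] The multiplicities in $H$ of the first $k_+$ summands are those of the corresponding factors in $B$. The multiplicities of the other $k_c$ summands are those of the simple summands of $\mat A_c$ in $E_c$.
\item[(iii)] The finite dimensional summands make up the algebra generated by the $A_i$ on their largest invariant subspace contained in $\bigcap_i\ker C_i$. All other type $I$ summands are copies of $\B(\ell_2)$.
\item[(iv)] If $D\ne0$, the map $X_i\mapsto s_i$ induces an exact sequence
$$0\to\bigoplus_{j=1}^{k_+}\K(H_j)\to C^*(1,X)\to C^*(s)\to0.$$
It is an isomorphism if and only if $\rho(B)\le1$.
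\end{enumerate}
\end{thm}

\begin{pf}
The projections of the decomposition $H=H_f\oplus H_+\oplus H_c$ are central. The three pieces are described by Proposition \ref{free} and Theorems \ref{super} and \ref{critical}. This gives the formula, (i) and (ii). Lemma \ref{findim} gives (iii).

In (iv), the quotient map is the restriction of the Calkin map, so its kernel $I$ consists of the compact operators of $C^*(1,X)$. By Corollary \ref{tempered}, $I$ vanishes on $H\ominus H_+$ and on no irreducible summand of $H_+$. Inequivalent irreducible representations which do not vanish on an ideal remain irreducible and inequivalent on it. As $I$ is an algebra of compact operators, it is $\bigoplus_{j\le k_+}\K(H_j)$.
\end{pf}

\section{Examples}

In the usual deformations of the Fock space, the factors of radius $1$ contribute nothing.

\begin{cor}\label{nondeg}
Assume either that $G$ is invertible, or that $X$ is a perturbation of $s$ by finite matrices such that $p\mapsto p(X)\Omega$ is a bijection from the polynomials onto the finitely supported vectors. Then
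$$\Gamma_{A,G}=L(\mathbb F_n)\oplus\B(\ell_2)^{\oplus k_+}.$$
It is a factor if and only if $\rho(B)\le1$.
\end{cor}

\begin{pf}
In both cases there is an injective linear map from the finitely supported vectors of $H$ to those of a multiple of $\F$ which carries $X$ to $s$. It is $T\pi^{-1}$ in the first case and $p(X)\Omega\mapsto p(s)\Omega$ in the second. The operators $1-l\cdot Z$ and $1-l^*\cdot Z$ are injective on finitely supported maps, so (\ref{fact}) gives $E_c=0$. As $s_1$ has no eigenvalue, $E$ contains no nonzero subspace invariant under $X$. Now apply Theorem \ref{main}.
\end{pf}

For instance, deform the scalar product of $(\C^n)^{\tens k}$ by positive invertible matrices $Q_k$, arbitrary for $k\le m$ and with $Q_k=1\tens Q_{k-1}$ for $k>m$. After conjugation by $\bigoplus Q_k^{1/2}$, the position operators of this interacting Fock space satisfy the second hypothesis.

\medskip

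{\it\noindent The $t$-gaussians.} Take $E=\C$, $A_i=0$ and any positive invertible $G\in M_n(\C)$. Let $f_0,\dots,f_n$ be the canonical basis of $V$ and let $p$ be the projection onto $\C f_0$. The map $h\mapsto\sum B_ihB_i^*$ sends $p$ to $1-p$, and $1-p$ to $\Tr\big((G-1)^2\big)\,p$. Hence $\rho(B)^4=\Tr\big((G-1)^2\big)$, and
$$\Gamma_{0,G}=L(\mathbb F_n)\iff\Tr\big((G-1)^2\big)\le1 .$$
For $G=t^{-1}{\rm Id}$ and $\alpha=\frac1t-1$, the condition is $n\alpha^2\le1$, which is Ricard's interval. Here $B_if_0=f_i$ and $B_if_j=\alpha\delta_{ij}f_0$. For $i\ne j$, the product $B_iB_j$ is $\alpha$ times the matrix unit $f_j\mapsto f_i$. It follows that $B$ generates all matrices when $\alpha\ne0$. So outside the interval there is exactly one summand $\B(\ell_2)$, and it has multiplicity one.

\medskip

{\it\noindent Matrices at the vacuum.} Take $G=1$, so that $X_i=s_i\tens1+P_\Omega\tens A_i$ on $\F\tens E$. The nonzero factors of $B$ are the nonzero irreducible components of $A$. There is one summand $\B(\ell_2)$ for each class of components $A'$ with $\|\sum A'_i\tens\overline{A'_i}\|>1$. If $n=3$ and the $A_i$ are $\lambda$ times the Pauli matrices, it appears exactly when $3\lambda^2>1$.

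\medskip

{\it\noindent A summand at radius $1$.} Take $E=\C$, $A_i=0$ and $G={\rm diag}(0,1,\dots,1)$. The nonzero factors of $B$ are the scalar tuples $(\pm\sqrt{-1},0,\dots,0)$, and $u=1$ solves (\ref{crit}). So $k_+=0$ and $k_c=1$. The $C^*$-algebra is isomorphic to $C^*(s)$, and yet the von Neumann algebra is $\B(\ell_2)$, since $E_c=E$ is cyclic.

\begin{rk}
The conclusion of Theorem \ref{main} fails for general finite rank perturbations, which we do not classify. Write $\F=\F'\tens\F_1$, where $\F_1$ is as in Lemma \ref{findim} and $\F'$ is spanned by the words which do not end with $1$. Let $K$ be a self-adjoint finite rank operator on $\F_1\subset\F$. Put $x=s_1|_{\F_1}+K$ and $X=(s_1+K,s_2,\dots,s_n)$. Then
$$X_1=P_\Omega\tens x+s_1'\tens1,\qquad X_i=s_i'\tens1\quad(i\ge2).$$
Here $\Omega$ is cyclic for $s'$, and $s_1'$ vanishes on $\Omega$ and is absolutely continuous on $\F'\ominus\C\Omega$.

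By the Kato--Rosenblum theorem, the absolutely continuous part of $x$ is equivalent to $s_1|_{\F_1}$, so it contributes a copy of $s$. Over the singular part $x_s$, the operator $P_\Omega\tens1$ is a spectral projection of $X_1$. Hence
$$\{X_1,\dots,X_n\}''=L(\mathbb F_n)\oplus\big(\B(\F')\,\overline\tens\,\{x_s\}''\big).$$

Now let $\mu$ be the semicircle law plus a singular continuous measure on $[-1,1]$, and let $g$ be its Cauchy transform. On the upper half plane, $|{\rm Im}\,g|$ is bounded below near $[-1,1]$ and $g$ is bounded elsewhere. So $g/(1+\lambda g)$ is bounded for small real $\lambda\ne0$. By the theory of rank one perturbations \cite[Chapters 11 and 12]{S}, the multiplication operator on $L^2(\mu)$ then has a rank one perturbation which is equivalent to $s_1|_{\F_1}$. Thus $\{x_s\}''$ can be diffuse with $K$ of rank one.
\end{rk}

\begin{thebibliography}{99}

\bibitem{AB} L. Accardi and M. Bo\.zejko, Interacting Fock spaces and Gaussianization of probability measures, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998).

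\bibitem{ArB} P. Ara and M. Brustenga, Module theory over Leavitt path algebras and $K$-theory, {\it J. Pure Appl. Algebra} 214 (2010).

\bibitem{BLS} M. Bo\.zejko, M. Leinert and R. Speicher, Convolution and limit theorems for conditionally free random variables, {\it Pacific J. Math.} 175 (1996).

\bibitem{BW} M. Bo\.zejko and J. Wysocza\'nski, Remarks on $t$-transformations of measures and convolutions, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001).

\bibitem{BJKW} O. Bratteli, P. Jorgensen, A. Kishimoto and R. Werner, Pure states on $\mathcal O_d$, {\it J. Operator Theory} 43 (2000).

\bibitem{C} P. M. Cohn, {\it Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{CLR} V. Crismale, Y. G. Lu and \'E. Ricard, Periodicity, type $II_1$ factors and free Poisson laws in interacting Fock spaces, arXiv:2606.18162.

\bibitem{DS} D. Damanik and B. Simon, Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity, {\it Int. Math. Res. Not.} (2006).

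\bibitem{DKS} K. Davidson, D. Kribs and M. Shpigel, Isometric dilations of non-commuting finite rank $n$-tuples, {\it Canad. J. Math.} 53 (2001).

\bibitem{D} J. Dixmier, {\it $C^*$-algebras}, North-Holland, 1977.

\bibitem{EH} D. Evans and R. H{\o}egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, {\it J. London Math. Soc.} 17 (1978).

\bibitem{FNW} M. Fannes, B. Nachtergaele and R. Werner, Finitely correlated pure states, {\it J. Funct. Anal.} 120 (1994).

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group, {\it Ann. of Math.} 162 (2005).

\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v ci\v c, Geometry of free loci and factorization of noncommutative polynomials, {\it Adv. Math.} 331 (2018).

\bibitem{JMS} M. Jury, R. Martin and E. Shamovich, Non-commutative rational functions in the full Fock space, {\it Trans. Amer. Math. Soc.} 374 (2021).

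\bibitem{KS} M. G. Kuhn and T. Steger, Free group representations from vector-valued multiplicative functions, I, {\it Israel J. Math.} 144 (2004).

\bibitem{L} F. Lehner, Computing norms of free operators with matrix coefficients, {\it Amer. J. Math.} 121 (1999).

\bibitem{Mi} A. Miyagawa, A characterization of rationality for operators in free semicircular elements, arXiv:2109.08841.

\bibitem{P1} G. Popescu, Isometric dilations for infinite sequences of noncommuting operators, {\it Trans. Amer. Math. Soc.} 316 (1989).

\bibitem{P2} G. Popescu, Poisson transforms on some $C^*$-algebras generated by isometries, {\it J. Funct. Anal.} 161 (1999).

\bibitem{PS} T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups, {\it Acta Math.} 157 (1986).

\bibitem{R} \'E. Ricard, The von Neumann algebra generated by $t$-gaussians, {\it Ann. Inst. Fourier} 56 (2006); arXiv:math/0601557.

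\bibitem{S} B. Simon, {\it Trace ideals and their applications}, second edition, Amer. Math. Soc., 2005.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, {\it Free random variables}, Amer. Math. Soc., 1992.

\bibitem{W} J. Wysocza\'nski, The von Neumann algebra associated with an infinite number of $t$-free noncommutative gaussian random variables, {\it Banach Center Publ.} 73 (2006).

\end{thebibliography}

\end{document}
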